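\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rr}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\PD}{\mathit{PD}}
\newcommand{\eret}{\text{\upshape e-ret}}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\sign}{sign}
\newcommand{\MAPPD}{{\normalfont\textsc{MapPD}}}
\newcommand{\proofparagraph}[1]{\par\medskip\noindent\textit{#1.}}

\title{Maximizing All-Paths Phylogenetic Diversity:\\
A Short Proof of a Smaller Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
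\maketitle

\begin{abstract}
The all-paths phylogenetic diversity of a set of species in a weighted
phylogenetic network adds up the weights of the edges from which one of these
species can be reached. In \textsc{Max-All-Paths-PD} (\MAPPD), one asks whether
$k$ species can attain a given diversity. Jones and Schestag proved that \MAPPD{}
has a kernel with $\Oh(r^2)$ vertices and edges, where $r$ is the number of
reticulation-edges whose removal leaves a tree. We give a short, self-contained
proof of their theorem, with three reduction rules in place of seven. It rests on
sorting all species by the weight of their incoming edges. The proof also yields
a stronger bound: within the same running time, the network shrinks to at most
$26r$ vertices and the budget to at most $2r$.
\end{abstract}

\section{Introduction}

When only some species can be protected, one needs a way to compare the possible
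selections. Faith's phylogenetic diversity~\cite{Faith} scores a set of species
by the total length of the branches that connect it to the root of an
evolutionary tree. Histories that involve hybridization or gene transfer are
described by directed acyclic graphs, called phylogenetic networks. There, the
\emph{all-paths} measure counts every edge that leads to a selected species. The
task of selecting $k$ species of large all-paths diversity is known as
\textsc{Max-All-Paths-PD} (\MAPPD).

A greedy algorithm solves this task on trees~\cite{PardiGoldman,Steel}, whereas
on networks it is NP-hard~\cite{BSW}. One may therefore hope that an instance
which is only $r$ edges away from a tree can be compressed to a size polynomial
in~$r$. Jones and Schestag~\cite{JS} proved that this is so. The purpose of this
paper is to give a simpler proof.

\paragraph*{Related work}
The all-paths measure is due to Wicke and Fischer~\cite{WickeFischer}, and
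Bordewich, Semple, and Wicke~\cite{BSW} began the study of its complexity. Jones
and Schestag analyzed \MAPPD{} under a range of parameters in~\cite{JSconf}. Their
kernel was obtained afterwards; see the thesis~\cite{Thesis} and the full
version~\cite[Theorems~5.1 and~5.13]{JS}. It has $\Oh(r^2)$ vertices and edges
and a budget in $\Oh(r)$. We know of no other proof of a polynomial kernel for
this parameter.

The proof in~\cite{JS} treats the long paths of the network one by one. It makes
the leaf weights monotone along each path and then moves the paths to the root,
at the price of new reticulation-edges of weight zero. An analysis of several
classes of vertices near the root bounds $k$, after which each of $\Oh(r)$ paths
is cut to length about $k$. A final step turns the outcome back into a valid
network.

\paragraph*{Our contribution}
We reprove the kernelization theorem of~\cite{JS} for the same, not necessarily
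binary, networks and with the same time bound. Our proof sorts all species by the
weight of their incoming edges and calls the first $k$ of them heavy. One
exchange argument (Lemma~\ref{lem:exchange}) then serves two purposes. If $k>2r$,
it shows that the first species can be selected. If two neighboring species are
both not heavy, it shows that one of them can be discarded. No path has to be
made monotone or moved, and no repair is needed at the end. Since there are $k$
heavy species in the whole network, rather than $k$ candidates on each path, the
number of vertices becomes linear. Table~\ref{tab:results} compares the two
proofs.

Several ingredients come from earlier work. Our Rule~\ref{rr:tree} combines
variants of Rules~1 and~2 of~\cite{JS}. The operation of saving a species in
Rule~\ref{rr:save} is from~\cite{JS}, and Rule~3 of~\cite{JS} already compares
two consecutive leaves as our Rule~\ref{rr:delete} does, although it relocates a
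leaf instead of deleting one. Exchanging one species for another is the classical
tool on trees~\cite{PardiGoldman,Steel}, and counting along a spanning tree is
standard for parameters of this kind. To shorten the numbers at the very end, we
follow~\cite{JS,EKMR} in using a theorem of Frank and Tardos~\cite{FT}. The main
theorem, Theorem~\ref{thm:main}, uses no external result.

\begin{table}[t]
\centering
\caption{The two kernelizations of \MAPPD.}
\label{tab:results}
\smallskip
\begin{tabular}{lll}
\hline
 & Jones and Schestag~\cite{JS} & This paper\\
\hline
Reduction rules & $7$ & $3$\\
Every rule returns a valid network & no & yes\\
Vertices & $\Oh(r^2)$ & at most $26r$\\
Edges & $\Oh(r^2)$ & at most $27r$\\
Budget & $\Oh(r)$ & at most $2r$\\
Encoding length & $\Oh(r^8)$ & $\Oh(r^4)$\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

Adding or comparing $b$-bit integers takes $\Oh(b)$ time. Logarithms in running
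times are understood to be at least~$1$.

\paragraph*{Networks and Diversity}
We use the model of~\cite{JS}. A \emph{network} $\Net=(V,E,\omega)$ is a directed
acyclic graph with positive integer edge weights $\omega(u,v)$ and exactly one
vertex $\rho$ of in-degree~$0$, the \emph{root}. No vertex has both in-degree and
out-degree greater than~$1$. The vertices of out-degree~$0$ must have
in-degree~$1$. They are called \emph{taxa} and form the set~$X$. All other
vertices are \emph{inner}, and those of in-degree at least~$2$ are
\emph{reticulations}. We write $m=|E|$, $\max_\omega$ for the largest weight, and
$p(x)$ for the parent of a taxon~$x$. Whenever parallel edges arise, we merge them
and add their weights, which does not change the diversity defined below.

The set $\anc(v)$ consists of the vertices from which $v$ is reachable, including
$v$ itself. The set $\off(v)$ of \emph{offspring} consists of the taxa reachable
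from~$v$. A set $S\subseteq X$ \emph{affects} an edge $(u,v)$ if
$S\cap\off(v)\neq\emptyset$. The \emph{diversity} $\PD_\Net(S)$ is the total
weight of the edges that $S$ affects.

\paragraph*{Problem Definition and Parameterization}
We consider the following problem.
\begin{quote}
\textsc{Max-All-Paths-PD} (\MAPPD)\\
\textbf{Input:} A network $\Net$, an integer budget $k\ge 0$, and an integer $D$.\\
\textbf{Question:} Does some $S\subseteq X$ satisfy $|S|\le k$ and
$\PD_\Net(S)\ge D$?
\end{quote}
Such a set is a \emph{solution}. Two instances are \emph{equivalent} if they have
the same answer. We may assume that the input satisfies $k\le|X|$ and
$0\le D\le \PD_\Net(X)+1$. The parameter is the \emph{number of
reticulation-edges}
\[
\eret_\Net=\sum_{v\neq\rho}\bigl(\deg^-(v)-1\bigr)=|E|-|V|+1,
\]
where $\deg^-$ denotes the in-degree. A \emph{polynomial kernel} is a
polynomial-time algorithm that returns an equivalent instance whose encoding
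length is bounded by a polynomial in the parameter.

\section{A Linear-Vertex Kernelization for Reticulation-Edges}

We first bound the network and the budget, and deal with the encoding of the
weights afterwards. The following theorem contains~\cite[Theorem~5.1]{JS}.

\begin{theorem}\label{thm:main}
Let $(\Net,k,D)$ be an instance of \MAPPD{} and let $r=\max\{1,\eret_\Net\}$. In
$\Oh(m^2\log^2 m\cdot\log\max_\omega)$ time, one can compute an equivalent
instance $(\Net^*,k^*,D^*)$ in which $\Net^*$ has at most $26r$ vertices and at
most $27r$ edges, $k^*\le 2r$, and $\eret_{\Net^*}\le\eret_\Net$.
\end{theorem}

The number $r$ stays fixed, while all other notation refers to the current
instance. We always apply the first applicable rule, and write $\Net'$ for the
resulting network. It will be evident from the rules that they preserve
acyclicity, the unique root, positivity of the weights, and $0\le k\le|X|$.
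Moreover, they increase no in-degree, and no out-degree other than that of the
root. Hence the degree conditions persist and $\eret_\Net$ never grows.

\begin{definition}
List the taxa as $x_1,\dots,x_{|X|}$ by non-increasing weight of their incoming
edges, breaking ties arbitrarily.
\begin{itemize}
\item The taxa $x_1,\dots,x_k$ are \emph{heavy}. All others are \emph{light}.
\item Among the sets of exactly $k$ taxa with maximum diversity, fix one with the
smallest sum of indices. This is the \emph{canonical set} $C$.
\item A taxon $x\in C$ is \emph{alone} if $C\cap\off(p(x))=\{x\}$.
\end{itemize}
\end{definition}

Adding taxa never lowers the diversity, so $C$ is a solution whenever there is
one. The algorithm sorts the taxa anew after every step. The set $C$ is used only
in the proofs.

\begin{lemma}\label{lem:exchange}
If $x_j\in C$ is not alone, then $x_1,\dots,x_j\in C$. In particular, every light
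taxon in $C$ is alone.
\end{lemma}
\begin{proof}
Another taxon of $C$ is an offspring of $p(x_j)$, so removing $x_j$ from $C$
loses only the edge entering~$x_j$. Suppose that $x_i\notin C$ for some $i<j$.
Adding $x_i$ gains the edge entering $x_i$, which weighs at least as much. Thus
exchanging $x_j$ for $x_i$ lowers the sum of indices without lowering the
diversity, a contradiction. The second claim follows because $|C|=k$.
\end{proof}

The first rule dissolves the tree-like parts at the bottom of the network.

\begin{rr}\label{rr:tree}
Let $v$ be an inner vertex with exactly one parent $u$. Suppose that $v$ has only
one child, or that all its children are taxa. Let $w$ be a child that maximizes
$\omega(v,w)$, and let $Y$ be the set of the other children. Delete $v$, add an
edge $(u,w)$ of weight $\omega(u,v)+\omega(v,w)$, and for each $y\in Y$ add an
edge $(\rho,y)$ of weight $\omega(v,y)$.
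\end{rr}

\begin{lemma}\label{lem:tree}
Rule~\ref{rr:tree} returns an equivalent instance.
\end{lemma}
\begin{proof}
If $Y=\emptyset$, the rule suppresses a vertex of in- and out-degree~$1$, and no
diversity changes. Otherwise, $w$ is a taxon. Regard $(\rho,y)$ as the old edge
$(v,y)$, and $(u,w)$ as the two old edges $(u,v)$ and $(v,w)$. The only change is
then that the taxa in $Y$ no longer affect the edges ending in $\anc(v)$, all of
which $w$ still affects. Hence $\PD_{\Net'}(S)\le\PD_\Net(S)$ for all
$S\subseteq X$, with equality if $w\in S$ or $S\cap Y=\emptyset$.

It remains to consider a solution in $\Net$ that contains some $y\in Y$ but
not~$w$. As $\omega(v,w)\ge\omega(v,y)$, exchanging $y$ for $w$ gives another
solution in $\Net$, and for this one equality holds.
\end{proof}

Let $F$ be a set of edges consisting of all but one of the incoming edges of each
reticulation, so that $|F|\le r$. Deleting $F$ and the taxa from $\Net$ leaves a
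tree $T$ on the inner vertices, directed away from $\rho$. A \emph{sink} of $T$
is a vertex without children in~$T$.

\begin{observation}\label{obs:sinks}
If Rule~\ref{rr:tree} does not apply, then every sink of $T$ other than $\rho$ is
an endpoint of an edge in $F$. In particular, $T$ has at most $2r$ sinks.
\end{observation}
\begin{proof}
A sink other than $\rho$ that is not incident with $F$ has, in $\Net$, one parent
and only taxa as children, so Rule~\ref{rr:tree} would apply to it. If $\rho$ is
a sink, then it is the only one.
\end{proof}

The second rule bounds the budget by saving the first taxon.

\begin{rr}\label{rr:save}
If $k>2r$, then decrease $k$ by $1$ and $D$ by $\PD_\Net(\{x_1\})$, delete the
edges that $\{x_1\}$ affects, and merge all vertices of $\anc(x_1)$, including
$x_1$, into the root.
\end{rr}

\begin{lemma}\label{lem:save}
Rule~\ref{rr:save} returns an equivalent instance.
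\end{lemma}
\begin{proof}
The deleted edges are those ending in $\anc(x_1)$. So no edge enters the new
root, and every vertex outside $\anc(x_1)$ keeps its offspring. The root still
has a child, since $|X|\ge k>1$. For all $S\subseteq X\setminus\{x_1\}$ we get
\[
\PD_\Net(S\cup\{x_1\})=\PD_\Net(\{x_1\})+\PD_{\Net'}(S).
\]
It therefore suffices to show that $x_1\in C$. By Observation~\ref{obs:sinks},
the inner vertices are covered by at most $2r$ directed paths, namely those in
$T$ from $\rho$ to the sinks. Since $|C|>2r$, there are distinct $x,y\in C$ whose
parents lie on the same path, say with $p(x)\in\anc(p(y))$. Then $x$ is not
alone, and Lemma~\ref{lem:exchange} gives $x_1\in C$.
\end{proof}

The last rule discards one of two neighboring light taxa.

\begin{rr}\label{rr:delete}
Let $x$ and $y$ be distinct light taxa with parents $u=p(x)$ and $v=p(y)$.
Suppose that
\begin{enumerate}
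\item[(a)] $u=v$, or
\item[(b)] the children of $u$ are exactly $x$ and $v$, and $v$ has
in-degree~$1$.
\end{enumerate}
For $t\in\{x,y\}$, let $P_t$ be the unique path from $u$ to $t$. Delete one taxon
$z\in\{x,y\}$ for which the weight $\omega(P_z)$ is smallest.
\end{rr}

\begin{lemma}\label{lem:delete}
Rule~\ref{rr:delete} returns an equivalent instance.
\end{lemma}
\begin{proof}
Both $u$ and $v$ have at least two children; for $v$ in case~(b), this holds
because Rule~\ref{rr:tree} does not apply. So no inner vertex loses its last
child. Sets without $z$ keep their diversity. It remains to show that if
$z\in C$, then some set of $k$ taxa without $z$ is at least as diverse as~$C$.

We claim that $C\cap\off(u)=\{z\}$. If $x\in C$, then $x$ is alone by
Lemma~\ref{lem:exchange}, so $C\cap\off(u)=\{x\}$ and $z=x$. If $x\notin C$, then
$z=y$. Now $y$ is alone, and the claim follows from $\off(u)=\off(v)\cup\{x\}$.

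Let $S=C\setminus\{z\}$ and $t\in\{x,y\}$. The set $\{t\}$ affects exactly the
edges ending in $\anc(u)$ and the edges of $P_t$. By the claim, $S$ affects no
edge of $P_t$. Hence
\[
\PD_\Net(S\cup\{t\})=c+\omega(P_t),
\]
where $c$ does not depend on $t$. By the choice of $z$, exchanging $z$ for the
other taxon of $\{x,y\}$ does not lower the diversity of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the rules until none is applicable. By Lemmas~\ref{lem:tree},
\ref{lem:save}, and~\ref{lem:delete}, the resulting instance $(\Net^*,k^*,D^*)$
is equivalent to the input, and we noted above that
$\eret_{\Net^*}\le\eret_\Net$. As Rule~\ref{rr:save} does not apply, $k^*\le 2r$.

\proofparagraph{Running time}
Every application lowers the number of edges, so there are at most $m$ of them.
The total edge weight never grows, and $D$ drops only by the weight of deleted
edges. Thus all numbers have $\Oh(\log m+\log\max_\omega)$ bits. Sorting the
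taxa, scanning the vertices for an applicable rule, and carrying it out take
$\Oh(m\log m)$ operations on such numbers. Multiplying gives the claimed bound.

\proofparagraph{Size}
Take $F$ and $T$ for the network $\Net^*$, and mark the following inner vertices:
\begin{itemize}
\item the root;
\item the endpoints of the edges in $F$, of which there are at most $2r$;
\item the vertices with at least two children in $T$, of which there are at most
$2r-1$, because $T$ has at most $2r$ sinks;
\item the parents of heavy taxa, of which there are at most $k^*\le 2r$.
\end{itemize}
At most $6r$ vertices are marked, and by Observation~\ref{obs:sinks} they include
all sinks of~$T$.

Let $u$ be an unmarked inner vertex. In $\Net^*$ it has one parent, exactly one
inner child $v$, and no heavy child. It has at least one light child, by
Rule~\ref{rr:tree}, and at most one, by Rule~\ref{rr:delete}(a). If $v$ were
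unmarked, the same would hold for $v$, and Rule~\ref{rr:delete}(b) would apply.
Hence every unmarked inner vertex is the parent in $T$ of a marked one, and there
are at most $12r$ inner vertices.

By Rule~\ref{rr:delete}(a), each inner vertex has at most one light child.
Counting inner vertices, light taxa, and heavy taxa, we find that $\Net^*$ has at
most $12r+12r+2r=26r$ vertices. It therefore has at most
$26r-1+\eret_{\Net^*}\le 27r$ edges.
\end{proof}

The weights and the threshold of the reduced instance may still be long numbers.
As in~\cite{JS}, we shorten them with the following result.

\begin{theorem}[Frank and Tardos~\cite{FT}]\label{thm:FT}
Given $a\in\mathbb{Q}^d$ and a positive integer $N$, one can compute in
polynomial time a vector $\bar a\in\mathbb{Z}^d$ with
$\|\bar a\|_\infty\le 2^{4d^3}N^{d(d+2)}$ such that
$\sign(a\cdot b)=\sign(\bar a\cdot b)$ for every $b\in\mathbb{Z}^d$ with
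$\|b\|_1\le N-1$.
\end{theorem}

\begin{theorem}\label{thm:kernel}
\MAPPD{} has a polynomial kernel with respect to the number of
reticulation-edges. Its encoding length is $\Oh(r^4)$, where
$r=\max\{1,\eret_\Net\}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main}. Let $a$ list the edge weights of $\Net^*$, followed
by $D^*$, so that its dimension is $d\le 27r+1$. Replace these numbers by the
vector $\bar a$ of Theorem~\ref{thm:FT} for $N=d+1$. Taking for $b$ a unit vector
shows that the weights remain positive. Taking for $b$ the indicator vector of
the edges affected by a set $S$, followed by $-1$, shows that $S$ reaches the new
threshold exactly if it reached the old one. Each of the $\Oh(r)$ new numbers has
$\Oh(r^3)$ bits.
\end{proof}

\section{Discussion}

Ordering all taxa by a single edge weight suffices to kernelize \MAPPD. An
optimal selection needs to depart from this order only for taxa that are alone,
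and once the tree-like parts are dissolved there are at most $2r$ of those. This
gives the theorem of Jones and Schestag with a linear number of vertices and
edges.

We have not tried to optimize the constants or the running time. The encoding
length of the kernel is dominated by the weights, and it would be interesting to
know whether $\Oh(r^4)$ can be improved. Lemma~\ref{lem:exchange} relies on the
fact that one selected offspring secures the full weight of an edge. This fails
for measures with inheritance proportions, such as Network-PD~\cite{BSW}, and we
leave open whether the argument can be adapted to them.

\end{document}
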